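\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\title{Global convergence of infinitely wide two-layer networks and its failure: the singular perturbation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chizat and Bach proved that the gradient flow of an infinitely wide two-layer network, started with neurons in all directions, finds a global minimizer \emph{provided that it converges}. We show that this proviso cannot be removed. For ReLU networks with Gaussian inputs in dimension $d\ge4$, square loss and any positive weight decay, we construct a smooth target for which the flow from every small isotropic initialization oscillates forever, and the objective stays a fixed amount above its minimum. This behavior is stable under perturbations of the initial measure. We also show that the proviso can be removed for finitely many observations, regular definable features and positive weight decay. In both proofs each neuron is treated as a gradient flow in a slowly varying potential.
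\end{abstract}

\noindent{\bf Keywords:} gradient flow, mean-field limit, two-layer networks, singular perturbations, delayed loss of stability, Kurdyka--\L ojasiewicz inequality

\section{Introduction}

We study the long-time behavior of the equation
\begin{equation}\label{flow}
\partial_t\nu_t=\operatorname{div}(\nu_t\nabla g_t)-\alpha\,g_t\,\nu_t,\qquad g_t=g_{\nu_t},
\end{equation}
for nonnegative measures on a compact manifold $\Theta$. Here $\alpha>0$, and $g_\nu=\langle\nabla\mathcal R(f_\nu),\Phi\rangle+\lambda$ is the first variation of the convex functional
\begin{equation}\label{J}
J(\nu)=\mathcal R(f_\nu)+\lambda\,\nu(\Theta),\qquad f_\nu=\int_\Theta\Phi\,d\nu .
\end{equation}
The feature map $\Phi$ takes values in a Hilbert space, $\mathcal R$ is a convex loss, and $\lambda\ge0$. Equation \eqref{flow} describes the training of an infinitely wide two-layer network with $2$-homogeneous neurons: $\Theta$ is the set of directions of a neuron, mass is squared amplitude, and $\lambda$ is the weight decay.

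\smallskip\noindent{\bf Motivation.} Although $J$ is convex, \eqref{flow} has many stationary points that are not minimizers. At such a point $g_\nu$ is negative somewhere, and any mass placed there grows. This is the usual explanation of the success of overparametrized networks, and it suggests the following question.
\begin{quote}
If $\nu_0$ has full support, does $J(\nu_t)$ tend to $\inf J$?
\end{quote}

\noindent{\bf Results available in the literature.} Chizat and Bach \cite{CB} proved, under a Sard-type condition, that the limit of the flow is a minimizer \emph{if the limit exists}; see also \cite{BC}. Wojtowytsch \cite{W} treated ReLU networks and weakened the hypothesis to the convergence of the potentials $g_t$. To our knowledge, it has remained open whether any such hypothesis is needed. Unconditional results are known when noise is added \cite{MMN}, and for nondegenerate sparse problems when transport is slow enough compared with the change of mass \cite{C}. In the negative direction, Boursier and Flammarion \cite{BF} found spurious limits for wide ReLU networks on a finite sample. There the velocity field is discontinuous and the neurons cease to cover all directions, so the example lies outside the setting of \cite{CB}.

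Our starting point is the analysis by Scilla and Solombrino \cite{SS}, following Agostiniani and Rossi \cite{AR}, of the system $\eps\dot u=-\nabla_xF(t,u)$; see \cite{ARS} for recent extensions. It rests on two facts. The energy minus the work of the load is nonincreasing, and a passage through a region without critical points costs a definite amount of dissipation. A single neuron in \eqref{flow} solves a problem of this type, with the rest of the network acting as the load.

\smallskip\noindent{\bf Description of the results.} Our main result, Theorem \ref{main2}, answers the question in the negative for the standard model. Consider ReLU neurons with output weights of both signs, Gaussian inputs in $\R^d$ with $d\ge4$, the square loss and any $\lambda>0$. There is a target, itself a network with a smooth density of neurons, such that
\[
\lim_{t\to\infty}J(\nu_t)>\min J
\]
whenever $\nu_0$ is a small multiple of the uniform measure, or is close enough to such a measure. The support of $\nu_t$ is full at all times.

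In this example the mass gathers in two clusters, which travel back and forth, more and more slowly, along an arc of stationary states. At one end of the arc the potential has a single critical point in the region of the first cluster. The dissipation bound forces all neurons of that region into the cluster, which is then compressed exponentially. Meanwhile the second cluster sits at an unstable critical point, next to a place where $g_t<0$. At the other end the roles are reversed. Each cluster is compressed more than it is later stretched, so a significant mass never reaches the places where it would grow.

Two earlier ideas enter here. The persistence of a cluster at an unstable point is a delayed loss of stability, as in \cite{N,SS2}. The slow drift is produced by a flat perturbation, as in the classical nonconvergent gradient flows \cite{PM,AMA}. The difficulty specific to \eqref{flow} is that, by convexity, a drift of $f_\nu$ at constant energy always makes some cluster unstable to splitting.

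Theorem \ref{main1} goes in the opposite direction. For finitely many observations, $C^{1,1}$ definable features and $\lambda>0$, the flow always converges to a minimizer. We use Carath\'eodory's theorem to carry Kurdyka's inequality from finite to infinite width. This bounds the total work done on a neuron, so a neuron in a negative well cannot be lifted out of it.

The counterexample uses $\lambda>0$ to suppress the neurons of one sign. We do not decide the case $\lambda=0$ with both signs, nor the dimensions $d\le3$.

\smallskip\noindent{\bf Plan of the paper.} Section \ref{prel} contains the notation and the energy inequality for a neuron. Section \ref{finite} proves the positive result. We construct the stationary states in Section \ref{static} and the slow drift in Section \ref{drift}. Section \ref{failure} treats the full equation and concludes with Theorem \ref{main2}.

\section{Preliminaries and assumptions on the model}\label{prel}

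\subsection{Characteristics and energy inequalities}

In both settings considered below, on sets of bounded mass, $g_\nu$ is bounded in $C^{1,1}$ and the map $\nu\mapsto g_\nu\in C^1$ is Lipschitz for the bounded Lipschitz distance. Hence \eqref{flow} is solved by the usual method of characteristics (see \cite{CB,C}). The measure $\nu_0$ is carried along the solutions of $\dot\theta=-\nabla g_t(\theta)$ and multiplied by the \emph{weight} $\exp(-\alpha\int_0^tg_r(\theta(r))\,dr)$. Solutions are unique, keep full support, and depend weakly continuously on $\nu_0$ on compact time intervals. Moreover
\begin{equation}\label{diss}
\frac d{dt}J(\nu_t)=-D(\nu_t),\qquad D(\nu):=\int\bigl(|\nabla g_\nu|^2+\alpha g_\nu^2\bigr)\,d\nu .
\end{equation}
If $\lambda>0$ and $\mathcal R$ is bounded below, the mass is therefore bounded and solutions are global. The next lemma is the form in which we use the two facts recalled from \cite{SS}.

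\begin{lem}\label{neuron}
For every characteristic and all $s<t$,
\begin{equation}\label{balance}
g_t(\theta(t))+\int_s^t|\nabla g_r(\theta(r))|^2dr\le g_s(\theta(s))+\int_s^t\|\partial_rg_r\|_\infty\,dr .
\end{equation}
In particular, if $\|g_r\|_\infty\le C_0$, $\|\partial_rg_r\|_\infty\le c^2/2$ and $|\nabla g_r(\theta(r))|\ge c$ on $[s,t]$, then $t-s\le4C_0/c^2$.
\end{lem}

\begin{proof}
Integrate $\frac d{dr}g_r(\theta(r))=\partial_rg_r-|\nabla g_r|^2$.
\end{proof}

\subsection{ReLU networks with Gaussian inputs}\label{relu}

Let $S$ be the unit sphere of $\R^d$, and regard $\varphi_\theta(\xi)=(\theta\cdot\xi)_+$ as an element of $L^2$ of the standard Gaussian measure. We take
\[
\Theta=S\times\{\pm\},\qquad\Phi(\theta,\pm)=\pm\varphi_\theta,\qquad\mathcal R(f)=\|f-f_*\|^2,\qquad\alpha=2 ,
\]
and write $\nu=(\nu^+,\nu^-)$. This is the gradient flow of neurons $A(W\cdot\xi)_+$ with penalty $\frac\lambda2(A^2+|W|^2)$ and balanced weights $A=\pm r$, $W=r\theta$. Indeed, such a neuron obeys $\dot r=-rg$ and $\dot\theta=-\nabla g$, and its mass is $r^2$.

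If $\vartheta$ is the angle between $\theta$ and $\theta'$, then \cite{CS}
\begin{equation}\label{kernel}
k(\theta,\theta'):=2\langle\varphi_\theta,\varphi_{\theta'}\rangle=\cos\vartheta+\frac{\sin\vartheta-\vartheta\cos\vartheta}{\pi}\in[0,1].
\end{equation}
The last term is $\vartheta^3$ times a smooth function of $\vartheta^2$, and $k(\theta,\theta')=\theta\cdot\theta'+k(\theta,-\theta')$. Thus $k\in C^{2,1}(S\times S)$, and $k$ is smooth where $\theta'\ne\pm\theta$. In this setting $g_\nu$ will denote the potential of the positive neurons,
\begin{equation}\label{gU}
g_\nu=\int k(\cdot,\theta')\,d(\nu^+-\nu^-)(\theta')-U,\qquad U(\theta):=2\langle f_*,\varphi_\theta\rangle-\lambda .
\end{equation}
The negative neurons move in the potential $2\lambda-g_\nu$. We call $U\in C^\infty(S)$ \emph{admissible} if $U(\theta)-U(-\theta)$ is a linear function of $\theta$.

\begin{lem}\label{target}
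For every admissible $U$ and every $\lambda$, there is $\varrho\in C^\infty(S)$ such that \eqref{gU} holds with $f_*=\int_S\varphi_\theta\,\varrho(\theta)\,d\theta$.
\end{lem}

\begin{proof}
The cosine transform $\mathcal C\varrho(\xi)=\int_S|\theta\cdot\xi|\varrho(\theta)\,d\theta$ is a bijection of the space of smooth even functions on $S$ (see \cite[Section 3.5]{Sch}). We have $2\varphi_\theta=|\theta\cdot\xi|+\theta\cdot\xi$. Hence the map $\varrho\mapsto U+\lambda$ is a positive multiple of $\mathcal C^2$ on even functions, and a positive multiple of the identity on linear ones.
\end{proof}

For $y=(m_1,\theta_1,m_2,\theta_2)$ with $m_i>0$, let $\nu_y=(m_1\delta_{\theta_1}+m_2\delta_{\theta_2},0)$, and denote its output and potential by $f_y$ and $g_y$. Up to a constant, $J(\nu_y)$ equals
\begin{equation}\label{E}
E(y)=\tfrac12(m_1^2+m_2^2)+m_1m_2\,k(\theta_1,\theta_2)-m_1U(\theta_1)-m_2U(\theta_2),
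\end{equation}
which is smooth where $\theta_1\ne\pm\theta_2$. We use the metric $\sum_i\bigl(dm_i^2/(2m_i)+m_i|d\theta_i|^2\bigr)$. Then $\dot y=-\nabla E(y)$ reads
\begin{equation}\label{two}
\dot m_i=-2m_i\,g_y(\theta_i),\qquad\dot\theta_i=-\nabla g_y(\theta_i),
\end{equation}
and is equivalent to \eqref{flow} for $\nu_y$.

\section{Finitely many observations}\label{finite}

In this section ``definable'' refers to a fixed o-minimal expansion of the real field. We assume:
\begin{enumerate}
\item[{\bf(A1)}] $\Theta$ is a compact definable $C^3$ submanifold, without boundary, of a Euclidean space;
\item[{\bf(A2)}] $\Phi\colon\Theta\to\R^n$ is definable and of class $C^{1,1}$;
\item[{\bf(A3)}] $\mathcal R\in C^2(\R^n)$ is definable, convex and bounded below.
\end{enumerate}
Examples are networks of neurons $\pm(W\cdot\xi)_+^2$ on a finite sample, with square or logistic loss, and spike deconvolution on a torus from finitely many Fourier coefficients.

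\begin{prop}\label{KL}
Let $M>0$ and $j\in\R$. There are $r_0>0$ and a positive increasing function $\phi\in C^1(0,r_0)$ such that
\[
\phi'(J(\nu)-j)\sqrt{D(\nu)}\ge1\qquad\text{whenever }\ \nu(\Theta)\le M,\quad0<J(\nu)-j<r_0 .
\]
\end{prop}

\begin{proof}
Put $N=n+3$ and $\mathcal E(r,\theta)=J(\sum_{l\le N}r_l^2\delta_{\theta_l})$ on $\R^N\times\Theta^N$. Extend $\mathcal E$ to a neighborhood by the nearest point projection. Kurdyka's theorem \cite[Theorem 1]{K} states the following. For a positive definable $C^1$ function $F$ on a bounded open set, there is a positive increasing $C^1$ function $\phi$ with $\phi'(F)|\nabla F|\ge1$ wherever $F$ is small enough. We apply it to $F=\mathcal E-j$ on the set $\{F>0,\ |r|^2<M+1\}$.

Given $\nu$, apply Carath\'eodory's theorem to the continuous map
\[
(1,\Phi,|\nabla g_\nu|^2+\alpha g_\nu^2)\colon\Theta\to\R^{n+2}.
\]
We obtain a measure $\sum_{l\le N}r_l^2\delta_{\theta_l}$ that gives this map the same integral as $\nu$. It has the same mass and output as $\nu$, hence the same potential and the same values of $J$ and $D$. Finally,
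\[
|\nabla\mathcal E(r,\theta)|^2=\sum_l\bigl(4r_l^2g_\nu(\theta_l)^2+r_l^4|\nabla g_\nu(\theta_l)|^2\bigr)\le\max\{4/\alpha,M\}\,D(\nu).
\]
The claim follows after multiplying $\phi$ by a constant.
\end{proof}

\begin{thm}\label{main1}
Assume {\bf(A1)--(A3)} and let $\nu_0$ have full support. If $\lambda>0$, or more generally if the mass of $\nu_t$ stays bounded, then $\nu_t$ converges weakly to a minimizer of $J$.
\end{thm}

\begin{proof}
Let $j=\lim J(\nu_t)$. Either $J(\nu_t)=j$ at some time, after which $D(\nu_t)=0$, or \eqref{diss} and Proposition \ref{KL} give $\sqrt{D(\nu_t)}\le-\frac d{dt}\phi(J(\nu_t)-j)$ for large $t$. In both cases $\sqrt{D(\nu_t)}$ is integrable. Since
\[
\Bigl|\frac d{dt}\int\chi\,d\nu_t\Bigr|\le C\|\chi\|_{C^1}\sqrt{D(\nu_t)},
\]
the measures converge to some $\nu_\infty$, and $\int_0^\infty\|\partial_tg_t\|_\infty dt<\infty$. Moreover $D(\nu_\infty)=0$, so $g_\infty:=g_{\nu_\infty}$ vanishes $\nu_\infty$-almost everywhere.

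Suppose that $\min g_\infty<-2c<0$. For large $T$ the open set $\{g_T<-2c\}$ is nonempty, and hence has positive $\nu_T$-measure. By \eqref{balance}, if $T$ is large, every characteristic issuing from this set satisfies $g_t(\theta(t))\le-c$ for all $t\ge T$. The mass then grows exponentially, a contradiction. So $g_\infty\ge0$, and convexity gives $J(\nu)-J(\nu_\infty)\ge\int g_\infty\,d(\nu-\nu_\infty)\ge0$ for every $\nu$.
\end{proof}

\section{A surface of stationary states}\label{static}

From now on we work in the setting of Section \ref{relu} with $d\ge4$. In the plane, with coordinates $(x,z)$, we put $P_1=(0,0)$, $P_2=(\pi,0)$ and $I=[0,\pi]\times\{0\}$.

\begin{lem}\label{planar}
There are $h_1,h_2\in C^\infty(\R^2)$ such that, with $B_i(w,u):=h_i(w)-h_i(u)-\nabla h_i(u)\cdot(w-u)$,
\begin{enumerate}
\item[\rm(i)] $h_1+h_2=0$ near $I$, $h_i(P_1)=0$, $\nabla h_i(P_1)=0$ and $\nabla^2h_i(P_i)=\mathrm{Id}$;
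\item[\rm(ii)] $P_i$ is the only critical point of $B_i(\cdot,P_i)$;
\item[\rm(iii)] for $u\in I$, both $B_i(w,u)$ and $w\cdot\nabla_wB_i(w,u)$ are at least $|w|^2/4-C$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth $p\ge\frac12$ with $p(z)=1+z-z^2/2$ for $|z|\le\frac14$, with $p'$ compactly supported, and with $|zp'|\le\frac12$. For small $\delta>0$ let $\Lambda=[\pi-\delta,\pi+\delta]$. Choose smooth functions $b_0,b_1$ that agree outside $\Lambda$, lie within $\delta$ of $2$ on $\Lambda$, and satisfy
\[
b_0=1-\cos x\ \text{ near }[0,\pi],\qquad x\,b_1'(x)>0\ \text{ for }x\ne0,\qquad b_1=x^2\ \text{ for large }|x|.
\]
Let $\chi(z)\in[0,1]$ be a fixed smooth function, equal to $0$ near $0$ and to $1$ for $|z|\ge\frac14$. Set
\[
h_1(x,z)=\bigl((1-\chi)b_0+\chi b_1\bigr)\,p(z)+z^2/2,\qquad h_2(x,z)=h_1(\pi-x,z)-2-2z .
\]
Property (i) is a direct computation. On $\Lambda\times[-\frac14,\frac14]$ we have $\partial_zh_1\ge\frac34(2-\delta)-C\delta-\frac14>0$. Outside this rectangle $h_1=b_1p+z^2/2$, so $\partial_xh_1=0$ forces $x=0$, and then $\partial_zh_1=z$. This proves (ii).

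For large $|x|$, both $h_1$ and $w\cdot\nabla h_1=x^2(2p+zp')+z^2$ are at least $|w|^2/2$. For bounded $x$, they differ from $z^2/2$ and $z^2$ by bounded amounts. Since $|\partial_xh_1|\le C(1+|x|)$, property (iii) follows for both functions.
\end{proof}

\begin{prop}\label{landscape}
There exist an admissible $U_0$, disjoint closed balls $\Omega_1,\Omega_2$ in an open hemisphere, a neighborhood $O$ of $I$, and a smooth embedding
\[
Y(u)=(m_1(u),\theta_1(u),m_2(u),\theta_2(u)),\qquad u\in O,
\]
with $0<m_i(u)<2$ and $\theta_i(u)\in\operatorname{int}\Omega_i$, having the following properties. Here $E_0$ is the energy \eqref{E} for $U=U_0$, and $g^u:=g_{Y(u)}$ is computed with $U_0$.
\begin{enumerate}
\item[{\bf(L1)}] The surface $Y(O)$ consists of critical points of $E_0$, and $\nabla^2E_0$ is positive definite on its normal spaces. There is a smooth map $\pr\colon\Omega_2\to\R^2$ with $\pr\theta_2(u)=u$.
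\item[{\bf(L2)}] For $u\in I$, the function $g^u$ is positive outside $\operatorname{int}(\Omega_1\cup\Omega_2)$ and has positive outer normal derivative on $\partial\Omega_1\cup\partial\Omega_2$.
\item[{\bf(L3)}] The only critical point of $g^{P_i}$ in $\Omega_i$ is $\theta_i(P_i)$.
\item[{\bf(L4)}] Let $\ell_i(u)$ be the least eigenvalue of $\nabla^2g^u(\theta_i(u))$. Then $\ell_i(P_i)>0>\ell_i(P_j)$ for $j\ne i$, and there is $q>0$ with $\ell_i(P_1)+q\,\ell_i(P_2)>0$ for $i=1,2$.
\item[{\bf(L5)}] There are a great subsphere $S'$ and closed balls $N_i$ of $S'$, centered at $\theta_i(P_1)$, such that $\nabla U_0$ is tangent to $S'$ on $N_i$. The solutions of $\dot y=-\nabla E_0(y)$ starting in $\Sigma:=\{0<m_i\le3,\ \theta_i\in N_i\}$ converge exponentially to $Y(P_1)$, uniformly on compact subsets of $\Sigma$.
\item[{\bf(L6)}] The maximum $M$ of $U_0$ is positive and is attained at exactly two points $p_1,p_2$. Each $p_i$ is nondegenerate, lies in the relative interior of $N_i$, and lies outside $\pm\Omega_2$.
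\end{enumerate}
\end{prop}

\begin{proof}
We choose, in this order, a large $R$, a small $a>0$, a small angle $\vartheta_0>0$, a large $K$ and a small $\eps>0$.

\smallskip\noindent{\bf Step 1: charts.} Let $S'=S\cap\{e_1,e_2\}^\perp$, and fix $\bar\theta_1,\bar\theta_2\in S'$ at distance $\vartheta_0$. This is possible because $d\ge4$. Near $\bar\theta_i$ we use the coordinates $\zeta=(w,v)$ given by
\[
\theta=\exp_{\bar\theta_i}\bigl(\eps((-1)^{i-1}w+v)\bigr),\qquad w\in\operatorname{span}(e_1,e_2)=\R^2,\quad v\in T_{\bar\theta_i}S'.
\]
Define
\[
D_i=\{|w|\le2R,\ \eps|v|\le\vartheta_0/4\},\quad\Omega_i=\{|\zeta|\le R\},\quad N_i=\{w=0,\ \eps|v|\le\vartheta_0/8\}.
\]
On $D_i$ we put, with $j\ne i$,
\[
\widetilde U=F_i-\eps^2\bigl(s_i(w)+K|v|^2\bigr),\qquad F_i(\theta):=\theta\cdot\bar\theta_i+k(\theta,\bar\theta_j).
\]
Here $s_2=ah_2$, and $s_1$ is to be determined. The function $F_i$ is smooth on $D_i$. By \eqref{kernel}, it differs from $k(\cdot,\bar\theta_1)+k(\cdot,\bar\theta_2)$ by a $C^{2,1}$ function with zero $2$-jet at $\bar\theta_i$.

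\smallskip\noindent{\bf Step 2: the surface.} Let $\bar y=(1,\bar\theta_1,1,\bar\theta_2)$ and write $m_i=1+\eps\mu_i$. With $F_i$ in place of $U$, the energy \eqref{E} agrees to second order at $\bar y$ with $\|f_y-f_{\bar y}\|^2$ plus a constant. Subtract this constant from the energy defined by $\widetilde U$, and divide by $\eps^2$. The result $\mathcal E_\eps$ extends smoothly to $\eps=0$, and
\begin{equation}\label{limitE}
\mathcal E_0=\tfrac12|w_1|^2+\tfrac12|w_2|^2-\kappa\,w_1\cdot w_2+Q(\mu,v_1,v_2)+\sum_i\bigl(s_i(w_i)+K|v_i|^2\bigr),
\end{equation}
where $\kappa=1-\vartheta_0/\pi$. The quadratic form $Q$ is nonnegative, and $Q(\cdot,0,0)$ is positive definite. To obtain \eqref{limitE}, note that the derivative of $\varphi_\theta$ in a direction $e$ is $(e\cdot\xi)\mathbf 1_{\{\theta\cdot\xi>0\}}$. The terms coupling $w$ with $(\mu,v)$ vanish by oddness in $(\xi_1,\xi_2)$.

Fix a bounded convex neighborhood $O_1$ of $I$ such that $h_1+h_2=0$ near its closure. For $w_1\in O_1$, treat $s=s_1(w_1)$ as an unknown number and solve
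\[
\mathcal E_\eps=0,\qquad\nabla_{(\mu,v_1,v_2,w_2)}\mathcal E_\eps=0 .
\]
For $\eps=0$ we find $\mu=0$, $v_i=0$ and $w_2+a\nabla h_2(w_2)=\kappa w_1$. At this solution $\partial_s\mathcal E_0=1$, and the Hessian in $(\mu,v_1,v_2,w_2)$ is positive definite. The implicit function theorem gives a solution that is smooth in $(\eps,w_1)$.

With $s_1=s(w_1)$, the local minimum of $\mathcal E_\eps$ at fixed $w_1$ is identically zero. The minimizers therefore form a surface of critical points with positive definite normal Hessian. The map $w_1\mapsto w_2$ is $C^1$-close to the identity, so we may parametrize the surface by $u=w_2$. This gives {\bf(L1)}. Since $h_2$ and $\nabla h_2$ vanish at $P_1=0$, uniqueness gives, for every small $\eps$,
\begin{equation}\label{origin}
Y(P_1)=\bar y,\qquad s(0)=0,\qquad\nabla s(0)=0 .
\end{equation}

For $(\kappa,\eps)=(1,0)$ we have $s(w_1)=-\frac12|w_1-w_2|^2-ah_2(w_2)$, and
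\begin{equation}\label{dual}
\nabla^2s(w_1)=-A(\mathrm{Id}+A)^{-1},\qquad A=a\nabla^2h_2(w_2).
\end{equation}
Thus our choice of parameters makes $s/a$ arbitrarily close to $-h_2=h_1$ in $C^2(O_1)$. We define $s_1=\chi s+(1-\chi)ah_1$, where $\chi$ is a fixed cutoff supported in $O_1$ and equal to $1$ near $I$. We take $O$ so small that $\chi=1$ near $w_1(O)$.

\smallskip\noindent{\bf Step 3: the potentials.} For $u\in I$, let $V_i(\zeta)$ be $\eps^{-2}g_{Y(u)}$ on $D_i$, computed with $\widetilde U$. By criticality, $V_i$ and its gradient vanish at the coordinate $\zeta_i=(w_i,v_i)$ of $\theta_i(u)$. As $k\in C^{2,1}$,
\[
\bigl|\nabla^2\bigl(V_i-s_i(w)-K|v|^2\bigr)\bigr|\le C\eps|\zeta|+o(1)\qquad(\eps\to0),
\]
with $C$ independent of the parameters. Consequently
\[
V_i=s_i(w)-s_i(w_i)-\nabla s_i(w_i)\cdot(w-w_i)+K|v-v_i|^2+\mathcal T ,
\]
where $|\mathcal T|\le C\vartheta_0|\zeta-\zeta_i|^2$ on $D_i$. As $\eps\to0$, we have $v_i\to0$ and $\mathcal T\to0$ in $C^2(\Omega_i)$. The first three terms, divided by $a$, are arbitrarily $C^2$-close to $B_i(w,u)$.

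A unique nondegenerate critical point persists under $C^2$-small perturbations, so Lemma \ref{planar}(ii) gives {\bf(L3)}. Since $R$ is large and $\vartheta_0\ll a$, Lemma \ref{planar}(iii) gives $V_i>0$ on $D_i\setminus\operatorname{int}\Omega_i$ and $\zeta\cdot\nabla V_i>0$ on $\partial\Omega_i$. By \eqref{dual}, up to errors that are arbitrarily small for fixed $a$,
\[
\ell_1(P_1)=\frac a{1-a},\qquad\ell_1(P_2)=-\frac a{1+a},\qquad\ell_2(P_1)=-a,\qquad\ell_2(P_2)=a .
\]
For $q=1+a$ the two sums in {\bf(L4)} are then $a^2/(1-a)$ and $a^2$, up to the same errors. This proves {\bf(L4)}.

\smallskip\noindent{\bf Step 4: extension.} Let $U_{\rm out}=2\theta\cdot\bar\theta_1-3\le-1$. On $D_i$ put $U_0=\chi_i\widetilde U+(1-\chi_i)U_{\rm out}$, where the cutoff $\chi_i\in[0,1]$ is supported in $\operatorname{int}D_i$ and equals $1$ near $\Omega_i\cup N_i$. On $-D_i$ put $U_0(\theta)=U_0(-\theta)+4\theta\cdot\bar\theta_1$. Elsewhere put $U_0=U_{\rm out}$. Then $U_0$ is admissible, and $U_0\le-1$ outside $D_1\cup D_2$. Since $k\ge0$, Step 3 gives {\bf(L2)}.

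In normal coordinates the Hessian of $F_i$ is $-2\,\mathrm{Id}+O(\vartheta_0)$, while that of $\eps^2s_i$ is $O(a)$. Thus $\widetilde U$ is uniformly concave on $D_i$. By \eqref{origin} and symmetry, $\nabla\widetilde U$ is tangent to $S'$ on $N_i$, and
\[
\widetilde U=F_i-K\dist^2(\cdot,\bar\theta_i)\qquad\text{on }N_i .
\]
For large $K$ this function has an interior maximum point $p_i$ in $N_i$, which is then the maximum point of $\widetilde U$ on $D_i$. The point $p_i$ does not depend on $\eps$, and it differs from $\bar\theta_i$ because $\nabla F_i(\bar\theta_i)\ne0$. The two maximal values are positive, and they coincide by the reflection exchanging $\bar\theta_1$ and $\bar\theta_2$. This proves {\bf(L6)}.

\smallskip\noindent{\bf Step 5: the flow in $\Sigma$.} Let $y\in\Sigma$. On $N_i$ the vector $\nabla g_y$ is tangent to $S'$. For large $K$ it points outward on the relative boundary, and the Hessian of $g_y|_{N_i}$ is at least $\mathrm{Id}$. Since also $U_0\le2$ on $N_i$, the set $\Sigma$ is forward invariant. Put $d_i=\dist(\theta_i,\bar\theta_i)$ and consider the Volterra-type function
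\[
L=\sum_i\bigl(m_i-1-\log m_i+d_i^2\bigr).
\]
By \eqref{two} and convexity on $N_i$,
\[
\dot L\le-2\int g_y\,d(\nu_y-\nu_{\bar y})-\sum_id_i^2=-4\|f_y-f_{\bar y}\|^2-2\int g_{\bar y}\,d\nu_y-\sum_id_i^2 .
\]
Convexity also gives $g_{\bar y}\ge0$ on $N_i$. The functions $\varphi_{\bar\theta_1},\varphi_{\bar\theta_2}$ are linearly independent and $\theta\mapsto\varphi_\theta$ is Lipschitz. Hence $\dot L\le-cL$ on each sublevel set of $L$, which proves {\bf(L5)}.
\end{proof}

\section{Slow drift along the surface}\label{drift}

\subsection{The prescribed motion}

By {\bf(L2)} there are $c_0,C_0>0$ such that, for $u\in I$,
\begin{equation}\label{c0}
g^u\ge2c_0\ \text{ outside }\Omega_1\cup\Omega_2,\qquad|g^u|\le C_0/2\ \text{ on }S .
\end{equation}
Put $\eta=c_0/(4C_0)\le1/16$. Given $t_0>0$ and a smooth periodic $X\colon\R\to[0,\pi]$, let
\[
\bar u(t)=\bigl(X(\log(t/t_0)),0\bigr)\in I .
\]

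\begin{lem}\label{schedule}
There are $X$, with $X(0)=0$, and $b,c>0$ such that the following holds for all $t_0,t>0$ and $i=1,2$. For some $s\in[(1-\eta)t,(1-\eta/2)t]$, we have $\bar u=P_i$ on $[s,(1+c)s]$ and
\begin{equation}\label{gain}
\int_s^{t'}\ell_i(\bar u(r))\,dr\ge3b\,(t'-s)\qquad\text{for all }t'\ge s .
\end{equation}
\end{lem}

\begin{proof}
Let $X_1$ be $1$-periodic, equal to $0$ on an interval $I_1\ni0$ and to $\pi$ on an interval $I_2$. Choose $|I_2|=q|I_1|$, with $|I_1|+|I_2|$ close to $1$. Let $r_i$ be the left endpoint of $I_i$, and put $l(r)=\ell_i(X_1(r_i+r),0)$. By {\bf(L4)} there is $b>0$ with $\int_0^rl\ge4br$ for $0\le r\le1$. For small $\omega>0$ it follows that
\[
\int_0^r(l(r')-3b)\,e^{\omega r'}dr'\ge br-C(e^\omega-1)r\ge0\qquad(0\le r\le1).
\]
By periodicity the integral is nonnegative for all $r\ge0$. Take $X=X_1(\cdot/\omega)$, with $e^\omega<(1-\eta/2)/(1-\eta)$, and let $s$ be the starting time of a translate of $I_i$.
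\end{proof}

From now on $X$ is fixed and $t_0$ is a large parameter. The symbol $\Ot(t^{-p})$ denotes a quantity bounded by $Ct^{-p}(\log t)^C$, with $C$ independent of $t$ and $t_0$. We set
\[
z_0=\frac1{\log t_0},\qquad\gamma(t)=\Bigl(X(\log(t/t_0)),\ \frac1{\log t}-z_0\Bigr).
\]
Then $\gamma(t_0)=P_1$, and $|\gamma(t)-\bar u(t)|\le z_0$ for $t\ge t_0$.

\subsection{A flat perturbation of the target}

\begin{prop}\label{track}
For large $t_0$ there is $\psi\in C^\infty(S)$, supported in $\Omega_2$, with $\|\psi\|_{C^2}=\Ot(t_0^{-3/4})$ and the following property. Let $E$ be the energy \eqref{E} of the admissible function
\begin{equation}\label{finalU}
U(\theta)=U_0(\theta)-\psi(\theta)-\psi(-\theta).
\end{equation}
If a $C^1$ curve satisfies $|\dot y+\nabla E(y)|\le t^{-2}$ on $[t_0,T]$ and $\dist(y(t_0),Y(P_1))\le t_0^{-0.72}$, then
\begin{equation}\label{follow}
\dist\bigl(y(t),Y(\gamma(t))\bigr)\le t^{-1/4}\qquad\text{on }[t_0,T].
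\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: definition of $\psi$.} Let $G$ be the metric induced on $O$ by $Y$; planar gradients refer to $G$. For $u=(x,z)$ with $z>-z_0$, set
\[
\tau=\exp\frac1{z+z_0},\qquad e=x-X(\log(\tau/t_0)),
\]
so that $u=\gamma(\tau)+(e,0)$. For $\tau\ge t_0/4$ define
\[
\Psi_1=\int_\tau^\infty G_\gamma(\dot\gamma,\dot\gamma)\,dt-G_{\gamma(\tau)}(\dot\gamma(\tau),\partial_x)\,e,\qquad\Psi=\chi(\tau/t_0)\bigl(\Psi_1+\tfrac12\tau^{-3/4}e^2\bigr).
\]
Here $\chi$ is smooth, $\chi=0$ on $(0,\frac14]$, and $\chi=1$ on $[\frac12,\infty)$. Testing with the independent vectors $\dot\gamma$ and $\partial_x$ shows that $\nabla\Psi_1(\gamma(t))=-\dot\gamma(t)$.

We have $\partial_z\tau=-\tau(\log\tau)^2$, and $(t\partial_t)^l\dot\gamma=O(t^{-1})$ for every $l$. Thus the derivatives of any order of $\Psi_1$ are $\Ot(\tau^{-1})$, and those of $\Psi$ are $\Ot(\tau^{-3/4})$. In particular $\Psi$, extended by zero, is smooth. Let $\psi$ be $(\Psi/m_2)\circ\pr$ times a fixed cutoff equal to $1$ near $\theta_2(I)$. Near $Y(I)$ we then have $E=E_0+m_2\psi(\theta_2)$, and the last term equals $\Psi(u)$ at $Y(u)$.

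\smallskip\noindent{\bf Step 2: stability.} Use tubular coordinates $y=(u,n)$ around $Y(O)$, with an orthonormal frame of the normal bundle. At time $t_0$ the inequalities
\begin{equation}\label{boot}
|n|\le t^{-0.7},\qquad|e|\le t^{-0.6},\qquad|\tau-t|\le t^{0.7}
\end{equation}
hold strictly. As long as they hold, {\bf(L1)} gives
\[
\nabla E_0=\bigl(O(|n|^2),\ H(u)n+O(|n|^2)\bigr)
\]
with $H$ uniformly positive definite. The first two derivatives of $m_2\psi(\theta_2)$ are $\Ot(t^{-3/4})$ there. Therefore
\[
\dot n=-Hn+\Ot(t^{-0.75}),\qquad\dot u=-\nabla\Psi(u)+\Ot(t^{-1.4}).
\]
Moreover $\nabla\Psi(u)=-\dot\gamma(\tau)+\tau^{-3/4}e\nabla e+\Ot(t^{-1.6})$.

The differentials $de=\Ot(1)$ and $d\tau=\Ot(t)$ depend only on $z$. Their values on $\dot\gamma(\tau)$ are $0$ and $1$, respectively. Hence
\[
\dot e=-\tau^{-3/4}|\nabla e|^2e+\Ot(t^{-1.4}),\qquad\dot\tau=1+\Ot(t^{-0.35}),
\]
and $|\nabla e|\ge c$ because $\partial_xe=1$. Equality in the first, second or third condition of \eqref{boot} would give, respectively,
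\[
\tfrac d{dt}|n|\le-ct^{-0.7},\qquad\tfrac d{dt}|e|\le-ct^{-1.35},\qquad\tfrac d{dt}|\tau-t|=\Ot(t^{-0.35}).
\]
For large $t_0$, each of these is less than the derivative of the corresponding bound. So equality never occurs. Finally \eqref{boot} gives $|u-\gamma(t)|\le Ct^{-0.3}$, and \eqref{follow} follows.
\end{proof}

\section{Failure of global convergence}\label{failure}

In this section $U$ is given by \eqref{finalU}. Until the final proof we take $\lambda=10+\max|U_0|$, and $f_*$ as in Lemma \ref{target}. Then $2\lambda-g_\nu\ge1$ whenever the total mass is at most $10$, so that $\nu_t^-$ decays exponentially. All characteristics below refer to positive neurons.

Given two characteristics $\theta_1(t),\theta_2(t)$, we measure the distance from a two-atom state by
\[
\delta(t):=\nu_t^-(S)+\int\min_i\dist(\theta,\theta_i(t))\,d\nu_t^+(\theta).
\]
Let $\chi_i$ be fixed smooth cutoffs with $\chi_i(\theta_i)=1$ and $\chi_i(\theta_j)=0$ for $j\ne i$, and put $m_i=\int\chi_i\,d\nu_t^+$. For any Lipschitz function $\phi$, the function $\phi-\sum_i\phi(\theta_i)\chi_i$ vanishes at $\theta_1$ and $\theta_2$. Therefore
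\begin{equation}\label{approx}
\Bigl|\int\phi\,d\nu_t^+-\sum_im_i\phi(\theta_i)\Bigr|+\Bigl|\int\phi\,d\nu_t^-\Bigr|\le C\|\phi\|_{C^{0,1}}\,\delta(t).
\end{equation}

\subsection{Concentration in two clusters}

We call a solution \emph{trapped} if, for some $s\in\R$, $\nu_{t+s}-\nu_{Y(\gamma(t))}\to0$ weakly as $t\to\infty$. Let $\mathcal U$ be the weak interior of the set of initial data of trapped solutions. By continuous dependence, a solution that meets $\mathcal U$ starts in $\mathcal U$.

\begin{prop}\label{trap}
If $t_0$ is large and $\dist(y_0,Y(P_1))\le t_0^{-0.72}$, then $\nu_{y_0}\in\mathcal U$.
\end{prop}

\begin{proof}
Start at time $t_0$ from a measure close to $\nu_{y_0}$. Let $\theta_i(t)$ be the characteristics issuing from the atoms of $\nu_{y_0}$. Take $\chi_i$ supported in $\Omega_i$ and equal to $1$ near $\theta_i(I)$, and put $y(t)=(m_1,\theta_1,m_2,\theta_2)$. While $y(t)$ is near $Y(I)$, \eqref{approx} and $k\in C^{2,1}$ give $\|g_t-g_{y(t)}\|_{C^2}\le C\delta$. Since $\dot m_i=-\int(\nabla\chi_i\cdot\nabla g_t+2\chi_ig_t)\,d\nu_t^+$, they also give
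\[
|\dot y+\nabla E(y)|\le C\delta .
\]
By Proposition \ref{track}, \eqref{follow} holds as long as $\delta(t)\le t^{-3}$. It suffices to prove that $\delta(t)<t^{-3}$ for all $t\ge t_0$.

For the datum $\nu_{y_0}$ itself we have $\delta\equiv0$. So the inequality holds on $[t_0,4t_0]$ for all data in a neighborhood of $\nu_{y_0}$. Suppose that it first fails at a time $t>4t_0$. Uniformly for $r\in[t_0,t]$, we have
\begin{equation}\label{slow}
\|g_r-g^{\bar u(r)}\|_{C^2}+\dist\bigl(\theta_i(r),\theta_i(\bar u(r))\bigr)+\|\partial_rg_r\|_\infty=o(1)\quad\text{as }t_0\to\infty .
\end{equation}
For the last term, differentiate \eqref{gU} using \eqref{flow}, apply \eqref{approx}, and note that $g_r$ and $\nabla g_r$ are $o(1)$ at $\theta_i(r)$. By {\bf(L2)} and \eqref{c0}, no characteristic leaves $\Omega_i$. Moreover $|g_r|\le C_0$ everywhere, and $g_r\ge c_0$ outside $\Omega_1\cup\Omega_2$. All constants below are independent of $t_0$ and $t$.

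\smallskip\noindent{\bf Step 1: neurons outside $\Omega_1\cup\Omega_2$ at time $(1-\eta)t$.} They have been outside since time $t_0$, hence for a duration of at least $t/2$. Their weight at time $t$ is at most
\[
\exp(-c_0t+2C_0\eta t)=e^{-c_0t/2}.
\]

\noindent{\bf Step 2: neurons in $\Omega_i$ at time $(1-\eta)t$.} Let $\theta(r)$ be such a characteristic, and put $\Delta(r)=\dist(\theta(r),\theta_i(r))$. By \eqref{slow} and the first variation formula, there is a fixed $r_0>0$ such that
\begin{equation}\label{contract}
\dot\Delta\le-\bigl(\ell_i(\bar u(r))-b\bigr)\Delta\qquad\text{whenever }\Delta\le r_0 .
\end{equation}
Take $s$ as in Lemma \ref{schedule}. While $\bar u=P_i$, {\bf(L3)} and \eqref{slow} bound $|\nabla g_r|$ from below on $\Omega_i$ minus the ball of radius $r_0/2$ around $\theta_i(P_i)$. By Lemma \ref{neuron}, the neuron is in this ball at some time $s'\in[s,s+C]$. For large $t_0$ we have $s'<\min\{(1+c)s,t\}$ and $\Delta(s')<r_0$.

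By \eqref{gain},
\[
\int_{s'}^{t'}\bigl(\ell_i(\bar u)-b\bigr)\,dr\ge2b(t'-s)-C\qquad(t'\ge s').
\]
This integral is always nonnegative. Indeed, its integrand is positive up to time $(1+c)s$, and afterwards the right-hand side is positive. Thus \eqref{contract} applies on all of $[s',t]$. Since $t-s\ge\eta t/2$, we obtain $\Delta(t)\le Ce^{-b\eta t}$.

\smallskip
The total mass is at most $m_1+m_2+C\delta\le10$ on $[t_0,t]$. The two steps and the decay of $\nu^-$ therefore give $\delta(t)\le Ce^{-ct}$. For large $t_0$ this is less than $t^{-3}$, a contradiction.
\end{proof}

\subsection{Small initial data}

Fix $\rho=(\rho^+,\rho^-)$ of total mass one, with $\rho^+$ of full support. Let $\nu^\sigma_t$ be the solution starting from $\sigma\rho$. The next lemma is a form of the early alignment phenomenon of \cite{MBG}.

\begin{lem}\label{early}
There is a compact set $\mathcal K\subset\Sigma$, independent of $t_0$, with the following property. For every large $t_0$ there are times $T_\sigma$ such that $\nu^\sigma_{T_\sigma}$ has bounded mass, and each of its weak limit points as $\sigma\to0$ equals $\nu_y$ for some $y\in\mathcal K$.
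\end{lem}

\begin{proof}
By {\bf(L6)}, choose small disjoint closed balls $\mathcal B_i$ around $p_i$, disjoint from $\pm\Omega_2$, with $\mathcal B_i\cap S'\subset N_i$. For some $c\in(0,1)$ and all large $t_0$, we have $U=U_0$ and $\nabla^2U\le-2c\,\mathrm{Id}$ on $\mathcal B_i$, and $U\le M-c$ outside these balls.

Put $\mathsf m(t)=\sigma e^{2Mt}$, and define $T_\sigma$ by $\mathsf m(T_\sigma)=\beta$, where $\beta>0$ is small and fixed. On $[0,T_\sigma]$ we have $\nu_t^-(S)\le\sigma e^{-2t}$ and $g_t\ge-U-\sigma e^{-2t}$. Thus the weights are at most $2e^{2Mt}$, the total mass is at most $2\mathsf m(t)$, and
\[
\|g_t+U\|_{C^2}\le C\mathsf m(t).
\]
For small $\beta$, the balls $\mathcal B_i$ are forward invariant and $\nabla^2g_t\ge c\,\mathrm{Id}$ on them.

For a characteristic starting in $\mathcal B_i$, the distance $\Delta$ from $p_i$ satisfies $\dot\Delta\le-c\Delta+C\mathsf m$. Hence $\int_0^{T_\sigma}(g_t+M)\,dt\le C$ along it. It follows that
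\begin{equation}\label{masses}
c'\beta\le\nu^+_{T_\sigma}(\mathcal B_i)\le2\beta ,
\end{equation}
with $c'>0$ independent of $\sigma$ and $t_0$.

Let $\theta_i(t)$ be the characteristic starting at $p_i$; it stays within $C\beta$ of $p_i$. A neuron that is in $\mathcal B_i$ at time $t/2$ is within $Ce^{-ct/2}$ of $\theta_i(t)$ at time $t$. A neuron outside both balls at time $t/2$ has weight at most $2e^{2Mt-ct}$. Therefore $\delta(t)\le C\mathsf m(t)e^{-ct/2}$, and so $\sup_{[0,T_\sigma]}\delta\to0$ as $\sigma\to0$.

It remains to show that the limit atoms lie in $S'$. Let $\hat\theta_i$ be the point of $S'$ nearest to $\theta_i$, and put $\Gamma=\sum_i\dist(\theta_i,S')$. By \eqref{approx}, $g_t$ is within $C(\beta\Gamma+\delta)$, in $C^1$, of the function $\sum_jm_jk(\cdot,\hat\theta_j)-U$. By {\bf(L5)} and symmetry, the gradient of this function at $\hat\theta_i$ is tangent to $S'$. The convexity of $g_t$ on $\mathcal B_i$ then gives
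\[
\dot\Gamma\le-(c-C\beta)\Gamma+C\delta,\qquad\Gamma(0)=0 .
\]
For small $\beta$ we conclude that $\Gamma(T_\sigma)\to0$. Together with \eqref{masses}, this proves the lemma.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{main2}
Consider the ReLU network of Section \ref{relu}, with $d\ge4$ and any $\lambda>0$. Let $\rho=(\rho^+,\rho^-)$ be a finite measure with $\rho^+$ of full support, for instance the uniform measure on $S\times\{\pm\}$. There exist a target $f_*=\int_S\varphi_\theta\,\varrho(\theta)\,d\theta$ with $\varrho\in C^\infty(S)$, a constant $c_*>0$, and a weakly open set $\mathcal U$ of initial data such that:
\begin{enumerate}
\item[\rm(i)] $\sigma\rho\in\mathcal U$ for all sufficiently small $\sigma>0$;
\item[\rm(ii)] for $\nu_0\in\mathcal U$, the output $f_{\nu_t}$ has no limit as $t\to\infty$;
\item[\rm(iii)] for $\nu_0\in\mathcal U$, we have $J(\nu_t)\ge\min J+c_*$ for all $t\ge0$.
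\end{enumerate}
\end{thm}

\begin{proof}
If $\nu_t$ solves \eqref{flow} for $(f_*,\lambda)$, then $s\nu_{st}$ solves it for $(sf_*,s\lambda)$, and $J$ is multiplied by $s^2$. We may therefore use the value of $\lambda$ fixed in this section, and the set $\mathcal U$ defined above.

(i) For $y_0\in\mathcal K$, let $y^0(s)$ and $y(s)$ be the gradient flows of $E_0$ and $E$ starting at $y_0$, and let $\Delta(s)$ be their distance. By {\bf(L5)}, $\dist(y^0(s),Y(P_1))\le Ce^{-cs}$. By {\bf(L1)}, the Hessian of $E_0$ is nonnegative at $Y(P_1)$. It is therefore at least $-C\dist(\cdot,Y(P_1))$ near these orbits. Hence, while $\Delta$ is small,
\[
\dot\Delta\le C(e^{-cs}+\Delta)\Delta+\Ot(t_0^{-3/4}),\qquad\Delta(0)=0 .
\]
Gronwall's lemma and a continuity argument give $\Delta=\Ot(t_0^{-3/4})$ up to time $s_0=(\log t_0)^2$. Thus $\dist(y(s_0),Y(P_1))\le t_0^{-0.72}$ for large $t_0$, uniformly on $\mathcal K$. By Proposition \ref{trap}, $\nu_{y_0}\in\mathcal U$ for every $y_0\in\mathcal K$. Since $\mathcal U$ is open, Lemma \ref{early} gives $\nu^\sigma_{T_\sigma}\in\mathcal U$ for all small $\sigma$, and so $\sigma\rho\in\mathcal U$.

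(ii) Every trapped solution has the two limit points $\nu_{y_i}$, where $y_i=Y(P_i-(0,z_0))$. By {\bf(L3)} and {\bf(L4)}, the function $g^{P_2}$ has a critical point in $\Omega_1$ with a negative Hessian eigenvalue, whereas $g^{P_1}$ has none. Hence $f_{Y(P_1)}\ne f_{Y(P_2)}$, and $f_{y_1}\ne f_{y_2}$ for large $t_0$.

(iii) By \eqref{diss}, $J(\nu_t)$ decreases to the common value $j=J(\nu_{y_1})=J(\nu_{y_2})$. Since the loss is quadratic,
\[
\min J\le J\Bigl(\frac{\nu_{y_1}+\nu_{y_2}}2\Bigr)=j-\tfrac14\|f_{y_1}-f_{y_2}\|^2 .
\]
We take $c_*=\frac14\|f_{y_1}-f_{y_2}\|^2$.
\end{proof}

\begin{oss}
The solutions in Theorem \ref{main2} have bounded mass. Each of their limit potentials is $C^\infty$ outside four points, so its critical values form a null set. The failure is therefore due neither to a lack of compactness nor to a failure of the Sard property used in \cite{CB,W}.
\end{oss}

\end{document}
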